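\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.7cm,vmargin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DR}{\mathcal{D}_{\mathrm{R}}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Rolling Manifolds in Codimension One:\\ Orbits and Controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the rolling, without slipping or spinning, of an $(n-1)$-dimensional Riemannian manifold on an $n$-dimensional one $(M,g)$, for any $n\geq 3$. We determine the complete analytic manifolds $M$ on which such a rolling can be completely controllable. There are exactly four obstructions, all of them local: a totally geodesic hypersurface, a twisted product structure, a non-homothetic metric with the same geodesics as $g$, and local symmetry of rank at least two. When none is present, a generic manifold of dimension $n-1$ rolls controllably on $M$. The main step is a local classification of all the orbits of a hyperplane which is parallel transported along curves tangent to it. This is a nonholonomic analogue of the Berger--Simons holonomy theorem.
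\end{abstract}

\tableofcontents

\section{Introduction}

Let a Riemannian manifold $(M_0,g_0)$, which we call the roller, roll on another one $(M,g)$ without slipping or spinning. A configuration consists of two contact points and an isometric identification of the tangent space of $M_0$ with a subspace of that of $M$. The system is \emph{completely controllable} if any configuration can be reached from any other. One would like to read this property from the geometry of the manifolds.

For two surfaces, this was done in \cite{AS,BH}. Chitour and Kokkonen \cite{CK} developed the intrinsic theory in all dimensions. They related rolling against a space form to the holonomy of a connection on $TM\oplus\R$, and they classified locally the non-open orbits for two manifolds of dimension three. They also introduced the rolling of manifolds of different dimensions.

That model was studied further by Mortada, Kokkonen and Chitour \cite{MKC}, who observed that totally geodesic submanifolds of $M$ obstruct controllability when the roller has the smaller dimension. For a surface rolling on a three-manifold, Mortada, Chitour, Kokkonen and Wehbe \cite{MCKW} showed that non-open orbits have dimension $2$, $5$, $6$ or $7$. They described those of dimensions $2$ and $5$ and some of dimension $7$. To our knowledge, no necessary and sufficient condition was available, even in these dimensions.

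In this paper we treat the case $\dim M_0=\dim M-1$ in every dimension. Here the manifold $M$ alone may prevent controllability, whatever the roller is. Indeed, the tangent space of $M_0$ appears in $M$ as a hyperplane, which is parallel transported and can only move tangentially to itself. Such transports were called \emph{intrinsic} by Egidi \cite{Eg}, who studied their invariant functions in connection with frame flows. In Euclidean space, for instance, the hyperplane never leaves the affine hyperplane in which it starts.

If all curves were allowed, the Berger--Simons theorem \cite{Be,Si} would say that any hyperplane can be carried to any other, unless $M$ is locally a product or a symmetric space of rank at least two. We find the complete list of exceptions under the nonholonomic constraint. For a complete analytic manifold $M$, we prove that \emph{no} roller is completely controllable if and only if some open subset of $M$
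\begin{itemize}
\item[(E1)] contains a totally geodesic hypersurface, or
\item[(E2)] is a twisted product of two manifolds of positive dimension, or
\item[(E3)] carries a Riemannian metric which has the same unparametrized geodesics as $g$ and is not a constant multiple of $g$, or
\item[(E4)] is locally symmetric of rank at least two.
\end{itemize}
In all other cases a generic roller is completely controllable. Class (E3) is the classical class of Levi-Civita metrics. It contains the ellipsoids, on which therefore no manifold of one dimension less rolls controllably.

The paper is organized as follows. Notations are fixed in Section \ref{s:not}. Section \ref{s:res} defines the distributions and states the results, including the list of orbits behind the above criterion. In Section \ref{s:gen} we show that, for a generic roller, the orbits are determined by those of the hyperplane. Section \ref{s:alg} contains the central argument, a characterization of quadrics in terms of an algebraic curvature tensor. The main theorems are proved in Sections \ref{s:orb} and \ref{s:con}.

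We do not classify the non-generic rollers which fail to be controllable on a manifold outside the list, and we do not treat higher codimension.

\section{Notations}\label{s:not}

The manifolds $M$ and $M_0$ are smooth, connected and oriented, and $n=\dim M\geq3$. We write $\ip{\cdot,\cdot}$ for $g$ and $\pi:SM\to M$ for the unit sphere bundle. A bivector $a\wedge b$ is identified with the endomorphism $v\mapsto\ip{b,v}a-\ip{a,v}b$. The curvature is the symmetric operator $R$ on $\wedge^2TM$ given by $R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We set
\[
R(a,b,c,d)=\ip{R(a\wedge b),c\wedge d},\qquad \ip{J_\nu a,b}=R(\nu,a,\nu,b),\qquad R_c=R-c\,\mathrm{id}.
\]
Symmetric endomorphisms are identified with bilinear forms. An \emph{algebraic curvature operator} is a symmetric operator on $\wedge^2\R^n$ satisfying the first Bianchi identity.

Given a distribution $\D$, a submanifold $O$ is \emph{invariant} if $\D\subset TO$ along $O$, and it is a \emph{leaf} if $TO=\Lie(\D)$ along $O$. Orbits are invariant immersed submanifolds \cite{Su}. In the analytic case they are leaves \cite{Na}. In the smooth case, the open dense part of an orbit where the rank of $\Lie(\D)$ is locally constant is foliated by leaves.

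A submanifold of a sphere is \emph{full} if none of its non-empty open subsets lies in a linear hyperplane. It is a \emph{quadric} if it is a hypersurface on which a non-zero quadratic form vanishes.

A \emph{twisted product} $M_1\times_fM_2$ is a metric $g_1+f^2g_2$, where $f>0$ is a function on $M_1\times M_2$. It is a \emph{warped product} if $f$ is a function on $M_1$. Twisted products are characterized locally by a pair of complementary orthogonal foliations, the first totally geodesic and the second totally umbilic \cite{PR}.

A \emph{Sinyukov tensor} is a symmetric tensor $L$ such that, for some one-form $\lambda$,
\begin{equation}\label{sin}
(\nabla_XL)(v,v)=2\ip{X,v}\lambda(v).
\end{equation}
Locally, (E3) is equivalent to the existence of a Sinyukov tensor which is not a multiple of $g$, see \cite{BM}.

For $c\in\R$, the \emph{rolling connection} on $TM\oplus\R$ is
\[
\nabla^c_X(v,\sigma)=\big(\nabla_Xv+c\sigma X,\ X\sigma-\ip{X,v}\big).
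\]
For $c\neq0$ this is the connection of \cite{CK}, up to a rescaling of $\sigma$. It preserves $|v|^2+c\sigma^2$, and its curvature is $(v,\sigma)\mapsto(R_c(X\wedge Y)v,0)$. A \emph{holonomy orbit} over an open set is the set of all parallel translates of one vector along curves in that set.

\section{State Space, Distributions and Main Results}\label{s:res}

\subsection{The Two Distributions}

Let $\dim M_0=n-1$. Following \cite{CK}, the state space $Q$ is the connected manifold of isometric injections $A:T_yM_0\to T_xM$. A curve $(y(t),x(t);A(t))$ is tangent to the \emph{rolling distribution} $\DR$ if $\dot x=A\dot y$ and $A$ is parallel.

Let $p:Q\to SM$ send $A$ to the positive unit normal of its image. The fibers of $p$ are copies of the oriented orthonormal frame bundle $F(M_0)$.

\begin{definition}
The \emph{hyperplane distribution} $\D$ on $SM$ assigns to $\nu\in SM$ the horizontal lift of $\nu^\perp$.
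\end{definition}

Clearly $p_*$ maps $\DR$ isomorphically onto $\D$.

\subsection{Statement of the Results and Proof Strategy}

We call $(M,g)$ \emph{exceptional} if one of (E1)--(E4) holds on a non-empty open subset.

\begin{theorem}\label{th:con}
Let $(M,g)$ be a complete real-analytic Riemannian manifold of dimension $n\geq3$, and let $M_0$ be a manifold of dimension $n-1$. The following are equivalent:
\begin{itemize}
\item[(i)] $(M,g)$ is not exceptional;
\item[(ii)] $SM$ is a single orbit of $\D$;
\item[(iii)] the rolling of $(M_0,g_0)$ on $(M,g)$ is completely controllable for some complete metric $g_0$;
\item[(iv)] this holds for a residual set of complete metrics $g_0$, in the Whitney $C^\infty$ topology.
\end{itemize}
If $g$ is only smooth, then (ii), (iii) and (iv) are still equivalent, and they follow from (i).
\end{theorem}

In odd dimension one can name the roller.

\begin{corollary}\label{cor}
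Let $(M,g)$ be closed and real-analytic, of odd dimension $n\geq3$, $n\neq7$. The rolling of the Euclidean or hyperbolic space of dimension $n-1$ on $M$ is completely controllable if and only if $M$ is not exceptional.
\end{corollary}

Both statements rest on the following classification. It applies to each leaf separately, with no assumption on the neighbouring leaves.

\begin{theorem}\label{th:orb}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq 3$ and let $O$ be a non-open leaf of $\D$. Near each point of an open dense subset of $O$, one of the following holds.
\begin{itemize}
\item[(a)] $O$ is a unit normal field of a totally geodesic hypersurface.
\item[(b)] $M$ is a twisted product $M_1\times_fM_2$, with $\dim M_1\geq1$ and $\dim M_2\geq2$, and $O$ is open in the set of unit vectors tangent to $M_2$.
\item[(c)] $M$ is a warped product $M_1\times_fM_2$, where $M_1$ may be a point and $\dim M_2\geq3$. The leaf $O$ consists of the unit vectors tangent to $M_2$ whose direction lies in a non-open leaf $O_2\subset SM_2$. Moreover, $O_2$ is open in either
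\begin{itemize}
\item[(A)] the set $\{L(\nu,\nu)=0\}$, for a Sinyukov tensor $L$ of $M_2$ of rank at least $3$, or
\item[(B)] the intersection of $SM_2\times\{0\}$ with a holonomy orbit of a rolling connection $\nabla^c$ of $M_2$.
\end{itemize}
\end{itemize}
\end{theorem}

As in Olmos' proof of the Berger--Simons theorem \cite{Ol}, we study the normal spaces of the fibers $O\cap S_xM$. In our situation no group acts transitively on these fibers, and we only have the algebraic condition \eqref{star} below. We show that a full fiber is either a quadric or is preserved by the Lie algebra generated by $\im R_c$, for some $c$. This gives (A) and (B). Fibers which are not full produce the product structures.

\subsection{Computational Tools}

Let $O$ be an invariant submanifold such that $\pi|_O$ is a submersion. For $\nu\in O$ over $x$, let $N_\nu\subset\nu^\perp$ be the normal space at $\nu$ of the fiber $O\cap S_xM$.

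\begin{lemma}\label{le:tool}
For all $\nu\in O$ and $\eta\in N_\nu$,
\begin{equation}\label{star}
R(\nu\wedge\eta)=\nu\wedge J_\nu\eta .
\end{equation}
If moreover $J_\nu\eta=c\eta$ for all such $\nu,\eta$, where $c$ is a smooth function on $\pi(O)$, then
\begin{equation}\label{dc}
\nabla c\wedge\eta\in\im R_c+\nu\wedge T_xM .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the manifold of triples $(x,\nu,\eta)$ as above. It carries the $TM$-valued forms $dx$, $D\nu$, $D\eta$, where $D$ is the covariant differential, and the form $\alpha=\ip{\nu,dx}$. On $O$, the kernel of $\alpha$ is spanned by $\D$ and the tangent space of the fiber. Hence there is a function $\mu$ on $\mathcal N$ such that $\ip{\eta,D\nu}+\mu\alpha=0$.

Put $\vartheta=D\eta-\mu\,dx$. The exterior derivative of this relation, evaluated on tangent vectors $\hat X,\hat Y$ of $\mathcal N$ lying over $X,Y$, is
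\begin{equation}\label{lag}
\ip{\vartheta(\hat X),D\nu(\hat Y)}-\ip{\vartheta(\hat Y),D\nu(\hat X)}+(d\mu\wedge\alpha)(\hat X,\hat Y)=R(\nu,\eta,X,Y).
\end{equation}
If both vectors lie over $\D$, the left side vanishes. This proves \eqref{star}.

Let $\hat X$ lie over $\D$. Taking $Y=0$ in \eqref{lag}, and using $\ip{\nu,\eta}=0$, we find $\vartheta(\hat X)\in N_\nu$. Thus each $X\perp\nu$ has a unique lift annihilated by $\alpha$, $D\nu$ and $\vartheta$. These lifts form a distribution $\hat\D$, on which \eqref{lag} gives $d\mu(\hat X)=-\ip{J_\nu\eta,X}$.

Assume now that $J_\nu\eta=c\eta$. Then $\beta=d\mu+c\ip{\eta,dx}$ vanishes on $\hat\D$. For sections $\hat X,\hat Y$ of $\hat\D$, we have
\[
-\beta([\hat X,\hat Y])=d\beta(\hat X,\hat Y)=\ip{\nabla c\wedge\eta,X\wedge Y}.
\]
In the same way, the values of $\alpha,D\nu,\vartheta$ on $-[\hat X,\hat Y]$ are $0$, $R_c(X\wedge Y)\nu$ and $R_c(X\wedge Y)\eta$. So if $\omega=\sum X_i\wedge Y_i$ belongs to $\wedge^2\nu^\perp\cap\ker R_c$, then $\sum[\hat X_i,\hat Y_i]\in\hat\D$ at that point. Therefore $\nabla c\wedge\eta\perp\omega$, which is \eqref{dc}.
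\end{proof}

\section{Orbits for a Generic Roller}\label{s:gen}

\begin{proposition}\label{pr:gen}
Let $(M,g)$ be smooth and complete. For a residual set of complete metrics $g_0$ on $M_0$, the orbits of $\DR$ are the preimages under $p$ of the orbits of $\D$.
\end{proposition}

\begin{proof}
We have $Q=(F(M_0)\times F(M))/\SO(n-1)$. For $X\in\R^{n-1}\subset\R^n$, let $H^0_X$ and $H_X$ be the standard horizontal fields of the two frame bundles. The fields $(H^0_X,H_X)$ project into $\DR$. Every element $w$ of the free Lie algebra on $\R^{n-1}$ defines a combination $(w^0,w^M)$ of their brackets.

Fix $y\in M_0$, and let $u_0$ be the frame obtained by orthonormalizing a fixed oriented basis at $y$. We claim that, for generic $g_0$ and every $u\in F(M)$, the vectors $(w^0(u_0),w^M(u))$ span a space containing $T_{u_0}F(M_0)\oplus0$.

If this fails at $u$, there are a unit vector $(v,\Lambda)\in\R^{n-1}\oplus\mathfrak{so}(n-1)\cong T_{u_0}F(M_0)$ and a covector $\theta\in T_u^*F(M)$ such that
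\begin{equation}\label{bad}
\ip{(v,\Lambda),w^0(u_0)}=\theta(w^M(u))\qquad\text{for all }w.
\end{equation}
The parameters $(v,\Lambda,u,\theta)$ form a finite-dimensional manifold $\mathcal P$. The metrics for which \eqref{bad} holds with a parameter in a given compact set form a closed set. It suffices to show that any metric can be approximated by metrics for which \eqref{bad} has no solution.

Replace $g_0$ by $e^{2\varphi}g_0$, where $\varphi$ is a homogeneous polynomial of degree $d>\dim\mathcal P+1$ in normal coordinates at $y$, multiplied by a fixed cut-off function. The derivatives of the curvature $R^0$ at $y$ of order less than $d-2$ are unchanged, and $\nabla^{d-2}R^0$ changes affinely with $\varphi$. If $\varphi$ depends only on the two coordinates of a plane $\Pi$, and $X,Y\in\Pi$, then $(\nabla^{d-2}_{X\cdots X}R^0)(X\wedge Y)$ changes by
\begin{equation}\label{var}
-(d-2)!\,(\Delta\varphi)(X)\,X\wedge Y .
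\end{equation}
Here $\Delta\varphi$ can be any binary form of degree $d-2$.

By the structure equations, the components $(h_j,\kappa_j)$ of $(\operatorname{ad}H^0_X)^jH^0_Y$ satisfy
\[
h_{j+1}=H^0_Xh_j-\kappa_jX,\qquad \kappa_{j+1}=H^0_X\kappa_j-R^0(X\wedge h_j).
\]
Modulo terms involving only lower derivatives of $R^0$, it follows that
\[
h_{d-1}\equiv0,\qquad \kappa_{d-1}\equiv-(\nabla^{d-2}_{X\cdots X}R^0)(X\wedge Y),\qquad h_d\equiv-(d-1)\kappa_{d-1}X .
\]
If $\Lambda\neq0$, use $j=d-1$ and a plane $\Pi$ on which the two-form $\Lambda$ does not vanish. If $\Lambda=0$, use $j=d$ and a plane containing $v$. By \eqref{var}, locally on each of these two strata of $\mathcal P$, the system \eqref{bad} contains $d-1$ independent affine equations for $\varphi$. Since $d-1>\dim\mathcal P$, the polynomials $\varphi$ for which \eqref{bad} has a solution form a null set. The claim follows.

Now let $g_0$ be complete and as in the claim, and let $O$ be an orbit of $\D$. The connected manifold $p^{-1}(O)$ is a union of orbits of $\DR$. Since $M_0$ is complete, flows of sections of $\D$ lift to $Q$, so each of these orbits submerses onto $O$. Since $M$ is complete, each of them has a point over $y$, where its tangent space contains $\ker p_*$ by the claim. They are therefore open in $p^{-1}(O)$, and there is only one.
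\end{proof}

\section{A Characterization of Quadrics}\label{s:alg}

\begin{proposition}\label{pr:alg}
Let $R$ be an algebraic curvature operator on $\R^n$. Let $C\subset S^{n-1}$ be a full submanifold with $1\leq\dim C\leq n-2$, such that \eqref{star} holds for all $\nu\in C$ and all normal vectors $\eta\in N_\nu$. Then $C$ has a non-empty open subset which is a quadric, or on which $J_\nu\eta=c\eta$ for all $\eta\in N_\nu$ and some constant $c$.
\end{proposition}

The proof occupies this section, and we pass to non-empty open subsets whenever convenient. We write $\partial$ for the derivative in $\R^n$, and $\mathrm{II}$, $a_\eta$ for the second fundamental form and the shape operators of $C$. A parallel subbundle of $N$ on which $a_\eta=0$ is a constant subspace orthogonal to $C$, so by fullness it is zero.

\subsection{Case where $J_\nu$ Preserves the Normal Space}

\begin{lemma}\label{le:scalar}
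If $J_\nu N_\nu\subset N_\nu$ on an open subset of $C$, then $J_\nu|_{N_\nu}$ is a locally constant multiple of the identity there.
\end{lemma}

\begin{proof}
By \eqref{star}, the eigenvalues of $J_\nu|_{N_\nu}$ are eigenvalues of $R$, hence locally constant. Let $N_i$ be the eigenbundles, and let $\mathcal E_i\subset\wedge^2\R^n$ be the corresponding eigenspaces of $R$, which are mutually orthogonal. Suppose that there are at least two.

For a section $\eta$ of $N_i$ and a tangent vector $v$,
\[
\partial_v(\nu\wedge\eta)=v\wedge\eta-\nu\wedge a_\eta v+\nu\wedge\nabla_v^\perp\eta\in\mathcal E_i .
\]
Pairing with $\nu\wedge N_j$, $j\ne i$, shows that $N_i$ is parallel. Pairing two such derivatives shows that the spaces $V_i=\sum_{\eta\in N_i}\im a_\eta$ are mutually orthogonal. They are non-zero by fullness, and we may assume that they have constant rank.

Choose sections $v,w$ of $V_2$ with $\eta_2:=\mathrm{II}(w,v)\neq0$, and note that $\eta_2\in N_2$. For a section $\eta$ of $N_1$ we have $a_\eta v=a_\eta w=0$. Hence $v\wedge\eta\in\mathcal E_1$ and $\partial_w\eta\in N_1$. Differentiating $v\wedge\eta$ along $w$ gives $(v_2+\eta_2)\wedge N_1\subset\mathcal E_1$, where $v_2=\nabla_wv$ is tangent to $C$. Symmetrically, $(v_1+\eta_1)\wedge N_2\subset\mathcal E_2$ with $v_1$ tangent and $0\neq\eta_1\in N_1$. But
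\[
\ip{(v_2+\eta_2)\wedge\eta_1,(v_1+\eta_1)\wedge\eta_2}=-|\eta_1|^2|\eta_2|^2\neq0,
\]
a contradiction.
\end{proof}

\subsection{The Dual Submanifold}

Consider the $(n-2)$-dimensional manifold of pairs $(\nu,\xi)$, where $\xi\in N_\nu$ is a unit vector. We may assume that $(\nu,\xi)\mapsto\xi$ has constant rank and that its image is a submanifold $\Sigma\subset S^{n-1}$. The tangent and normal spaces of $\Sigma$ at $\xi$ are
\[
U=\im a_\xi\oplus(N_\nu\cap\xi^\perp),\qquad W=\R\nu\oplus\ker a_\xi .
\]
By dimension, the pairs $(\nu,\xi)$ form an open subset of the unit normal bundle of $\Sigma$.

Let $h$ and $A_y$, $y\in W$, be the second fundamental form and the shape operators of $\Sigma$. Then
\begin{equation}\label{inv}
A_\nu=a_\xi^{-1}\ \text{on }\im a_\xi,\qquad \ker A_\nu=N_\nu\cap\xi^\perp .
\end{equation}
We may assume that $h$ vanishes nowhere, since otherwise $W$ would be constant on an open set and $C$ would not be full. Put $T_y(l,k)=(\nabla_lA)_yk$ and $T_y(l,k,j)=\ip{T_y(l,k),j}$. The latter is symmetric by the Codazzi equation.

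By \eqref{star}, $R(y\wedge\xi)\wedge y=0$ for $y$ in an open subset of $W$, hence for all $y\in W$. For a basis $y_i$ of $W$ this gives $R(y_i\wedge\xi)=y_i\wedge Z_i$ with $Z_i-Z_j\in\spn(y_i,y_j)$. So there is one vector $Z$ such that
\begin{equation}\label{Z}
R(y\wedge\xi)=y\wedge Z\quad(y\in W),\qquad Z=z\xi+S+\zeta,\quad S\in U,\ \zeta\in W .
\end{equation}
It is unique if $\dim W\geq2$. If $\dim W=1$, we take $\zeta=0$. For $a\in\R^n$ and $j,k,l\in U$, define
\[
\Theta(a)=R(a\wedge\xi)-a\wedge Z,\qquad t(j;l,k)=\ip{\Theta(j),l\wedge k},\qquad B(j,k)=z\ip{j,k}-R(j,\xi,k,\xi).
\]
Thus $\Theta|_W=0$ and $\ip{\Theta(j),k\wedge\xi}=-B(j,k)$. We write $Z_k=\partial_kZ$ and $S_k=\ip{S,k}$.

\begin{lemma}\label{le:id}
Let $y,y'\in W$, $A=A_y$, $A'=A_{y'}$ and $j,k,l\in U$.
\begin{itemize}
\item[(i)] One has $[A,B]=0$, $dz(k)=2S_k$ and $\ip{\zeta,y'}A=\ip{\zeta,y}A'$.
\item[(ii)] The cyclic sums of $t(j;l,k)$ and of $t(Aj;l,k)$ vanish.
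\item[(iii)] With $\varpi=Al\wedge k+Ak\wedge l$,
\begin{equation}\label{X}
\ip{\Theta(j),\varpi}-T_y(l,k,Bj)=A(l,k)S_j+\ip{j,k}A(l,S)+\ip{j,l}A(k,S).
\end{equation}
\item[(iv)] If $y\perp y'$, then
\begin{multline}\label{XX}
A'(k,k)\big(\ip{Z_k,y}+2A(k,S)\big)+A(k,k)\big(2\ip{Z_k,y'}+A'(k,S)\big)\\
+\ip{\zeta,y'}T_y(k,k,k)=0 .
\end{multline}
\end{itemize}
\end{lemma}

\begin{proof}
We extend $y$ and $k$ so that their covariant derivatives vanish at the point considered. Differentiating \eqref{Z} along $k$ gives
\begin{equation}\label{D1}
R(y\wedge k)=y\wedge Z_k+\Theta(Ak).
\end{equation}
The Bianchi identity and \eqref{Z} give $R(k,\xi,y,y')=0$. Together with \eqref{D1} and the symmetry of $R$, this yields
\begin{equation}\label{F}
\ip{\Theta(k),y\wedge y'}=\ip{\Theta(k),y\wedge\xi}=0,\qquad
\ip{\Theta(k),y\wedge j}=-B(Aj,k)+\ip{\zeta,y}\ip{k,j}.
\end{equation}

Pairing \eqref{D1} with $y\wedge\xi$ gives $\ip{Z_k,\xi}=S_k$, whence $dz(k)=2S_k$. Next, $R(y,k,j,\xi)=-B(Ak,j)$ is symmetric in $j,k$ because $R(y,\xi,k,j)=0$. So $[A,B]=0$. For $y\perp y'$,
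\[
R(y,k,y',j)=-B(A'j,Ak)+\ip{\zeta,y'}A(k,j),
\]
and the symmetry of $R$ completes (i). Item (ii) is the Bianchi identity for $R(j,\xi,l,k)$ and for $R(y,j,l,k)=t(Aj;l,k)$.

Differentiate \eqref{D1} along $l$, using $\partial_lk=h(l,k)-\ip{l,k}\xi$ and $\Theta(\xi)=-\xi\wedge Z$. Modulo $y\wedge\R^n$, we obtain
\begin{equation}\label{D2}
R(y\wedge h(l,k))\equiv R(\varpi)+\Theta(T_y(l,k))+A(l,k)\,\xi\wedge Z-Al\wedge Z_k-Ak\wedge Z_l .
\end{equation}
Pairing \eqref{D2} with $j\wedge\xi$ gives
\[
0=\ip{\Theta(j)+j\wedge S,\varpi}-T_y(l,k,Bj)-A(l,k)S_j-A(l,j)S_k-A(k,j)S_l ,
\]
which is \eqref{X}. Now take $l=k$ and pair \eqref{D2} with $y'\wedge k$, where $y'\perp y$. By \eqref{D1} and \eqref{F},
\begin{multline*}
-A'(k,k)\ip{Z_k,y}=\ip{\Theta(A'k),\varpi}-T_y(k,k,BA'k)\\
+\ip{\zeta,y'}T_y(k,k,k)+2A(k,k)\ip{Z_k,y'}.
\end{multline*}
Substituting \eqref{X} with $j=A'k$ gives \eqref{XX}.
\end{proof}

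\subsection{Case where the Dual is a Hypersurface}

The tensor $R(\cdot,\xi,\cdot,\xi)$ is a Killing tensor on the sphere, see \cite{Sc}, and \eqref{db} below is a form of Eisenhart's equations for its eigenvalues.

\begin{lemma}\label{le:hyp}
If $\dim W=1$ and $A_\nu S\neq0$, then an open subset of $C$ is a quadric.
\end{lemma}

\begin{proof}
Write $A=A_\nu$ and $T=T_\nu$. Choose a smooth orthonormal frame $e_i$ of $U$ with $Ae_i=\kappa_ie_i$ and $Be_i=b_ie_i$, numbered so that $\kappa_1S_1\neq0$. We may assume that each of the functions $b_i$, $\kappa_i-\kappa_j$, $T_{ijk}$ vanishes identically or nowhere. Equation \eqref{X} reads
\begin{equation}\label{Xi}
(\kappa_l-\kappa_k)t_{j;lk}-b_jT_{lkj}=\delta_{lk}\kappa_lS_j+\delta_{jk}\kappa_lS_l+\delta_{jl}\kappa_kS_k .
\end{equation}

\emph{Step 1: $B$ is invertible.} Differentiate $b_i=z-R(e_i,\xi,e_i,\xi)$ along $e_k$. The derivative of $e_i$ does not contribute, since $e_i$ is a unit eigenvector and $R(\nu,\xi,e_i,\xi)=0$. We get $\partial_kb_i=-2t_{i;ik}+2\delta_{ik}S_i$. With \eqref{Xi}, this becomes
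\begin{equation}\label{db}
\partial_ib_i=2S_i,\qquad(\kappa_i-\kappa_k)\partial_kb_i=-2\kappa_kS_k-2b_iT_{iik}\quad(k\neq i).
\end{equation}
If some $b_i$ vanished identically, \eqref{db} would give $\kappa_1S_1=0$.

Put $u=B^{-1}S$. Taking $l=k=i$ in \eqref{Xi}, we obtain
\begin{equation}\label{dk}
\partial_j\kappa_i=T_{iij}=-(1+2\delta_{ij})\kappa_iu_j .
\end{equation}
In particular $\kappa_i\neq\kappa_1$ for $i\neq1$, since otherwise \eqref{dk} would give two different values for $\partial_1\kappa_1$. Let a prime denote the derivative $u_1^{-1}\partial_1$. For $i\neq1$ we have
\begin{equation}\label{ode}
\kappa_1'=-3\kappa_1,\qquad b_1'=2b_1,\qquad\kappa_i'=-\kappa_i,\qquad b_i'=2\,\frac{\kappa_ib_i-\kappa_1b_1}{\kappa_i-\kappa_1}.
\end{equation}

\emph{Step 2: $T_{ijk}=0$ for distinct $i,j,k$.} Suppose not. By \eqref{Xi}, $(\kappa_j-\kappa_k)t_{i;jk}=b_iT_{ijk}$, and cyclically. So $\kappa_i,\kappa_j,\kappa_k$ are distinct. By Lemma \ref{le:id}(ii), the vector $(t_{i;jk},t_{j;ki},t_{k;ij})$ is orthogonal to $(1,1,1)$ and to $(\kappa_i,\kappa_j,\kappa_k)$. Hence there is a function $\rho\neq0$ such that
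\begin{equation}\label{car}
b_i=\rho(\kappa_j-\kappa_k)^2,\qquad b_j=\rho(\kappa_k-\kappa_i)^2,\qquad b_k=\rho(\kappa_i-\kappa_j)^2 .
\end{equation}

Assume first that $1\notin\{i,j,k\}$. By \eqref{ode} and \eqref{car}, the functions $b_i,b_j,b_k$ have the same logarithmic derivative, say $2\tau$. The last equation of \eqref{ode} then gives $\kappa_1b_1/b_s=\kappa_s-\tau(\kappa_s-\kappa_1)$ for $s=i,j,k$. Thus $1/b_s$ is an affine function of $\kappa_s$, and the cyclic sum of $(\kappa_j-\kappa_k)/b_i$ vanishes. By \eqref{car}, the three non-zero real numbers $\kappa_j-\kappa_k$, $\kappa_k-\kappa_i$, $\kappa_i-\kappa_j$ have sum zero, and so do their inverses. The sum of their squares is then zero, which is absurd.

Assume next that $k=1$. The last equation of \eqref{car} gives $\rho'=4\rho$. We compute $b_i'/b_i$ in two ways, by differentiating \eqref{car} and by substituting \eqref{car} in \eqref{ode}:
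\[
2\,\frac{\kappa_j+\kappa_1}{\kappa_j-\kappa_1}=\frac{b_i'}{b_i}=2\,\frac{\kappa_j^2-\kappa_i\kappa_1}{(\kappa_j-\kappa_1)^2}.
\]
Hence $\kappa_1(\kappa_i-\kappa_1)=0$, again a contradiction.

Together with \eqref{dk}, this proves
\begin{equation}\label{div}
T(l,k,j)=-A(l,k)u_j-A(k,j)u_l-A(j,l)u_k .
\end{equation}

\emph{Step 3: $C$ is a hypersurface.} Since $\dim W=1$, the operator $a_\xi$ is invertible. Let $\delta\in N_\nu\cap\xi^\perp$ be a unit vector. Along the great circle $\cos s\,\xi+\sin s\,\delta$ of $\Sigma$, the vector $\nu$ and the space $T_\nu C$ are constant. Differentiating \eqref{inv} along it and using \eqref{div}, we find $a_\delta=\ip{u,\delta}a_\xi$. So $N^0=\{\eta\in N\mid a_\eta=0\}$ has codimension one in $N$. By fullness, it suffices to show that $N^0$ is parallel.

For a section $\eta$ of $N^0$, the Codazzi equation of $C$ is $a_{\nabla^\perp_v\eta}w=a_{\nabla^\perp_w\eta}v$. Both operators are multiples of $a_\xi$, so they vanish if $\dim C\geq2$.

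Suppose that $C$ is a curve with parameter $s$, and identify its normal spaces by parallel transport. For fixed $\xi$, varying $s$ moves $\xi$ in the direction $e_1$, so $b_1^3\kappa_1^2$ does not depend on $s$ by \eqref{ode}. Now $1/\kappa_1=a_\xi$ is a linear form $\ell_s(\xi)$, and $b_1=R(\nu,\xi,\nu,\xi)-R(e_1,\xi,e_1,\xi)$ is a non-zero quadratic form $q_s(\xi)$. We obtain the polynomial identity $q_s^3\ell_0^2=q_0^3\ell_s^2$. Counting the multiplicity of the factor $\ell_0$ modulo $3$ shows that $\ell_s$ is proportional to $\ell_0$. So $N^0=\ker\ell_s$ is parallel in this case too.

\emph{Step 4.} Now $A$ is invertible. If $n\geq4$, we use the Maschke--Pick--Berwald theorem \cite{NS}: a non-degenerate hypersurface of dimension at least two, whose cubic form is divisible by its second fundamental form, lies in a quadric. This divisibility is projectively invariant, and for $\Sigma$ it is \eqref{div}. Hence $\Sigma$ is a non-degenerate quadric, and so is its dual $C$.

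If $n=3$, the derivative of $\mathrm{Ric}(\nu,\nu)$ along $C$ is $2R(\nu,\xi,e_1,\xi)=0$. The Ricci tensor is not scalar, for otherwise $R$ would be scalar and $S=0$. So $C$ is a conic.
\end{proof}

\subsection{Proof of Proposition \ref{pr:alg}}

We argue by induction on $n$, and distinguish two cases.

\emph{Case 1: $\zeta$ vanishes identically.} Then $Z=J_\nu\xi$. If $A_\nu S$ vanishes identically, then $J_\nu\xi\in N_\nu$ by \eqref{inv}. By linearity in $\xi$, Lemma \ref{le:scalar} applies. If $A_\nu S\neq0$ and $\dim W=1$, Lemma \ref{le:hyp} applies.

It remains to see that $\dim W\geq2$ forces $A_\nu S=0$. Since $\ip{Z_k,y}=A_y(k,S)$, equation \eqref{XX} says that
\[
A_{y'}(k,k)A_y(k,S)+A_y(k,k)A_{y'}(k,S)=0\qquad\text{whenever }y\perp y' .
\]
So the symmetric product of the vectors $h(k,k)$ and $h(k,S)$ is a multiple of the identity of $W$. In dimension at least two, this is possible only if one of the two vectors is zero. As $h(k,k)\neq0$ for a dense set of $k$, we get $h(\cdot,S)=0$.

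\emph{Case 2: $\zeta\neq0$.} Then $\dim W\geq2$, which excludes $n=3$ because $h\ne0$. Let $E=W\cap\zeta^\perp$. By Lemma \ref{le:id}(i), $A_{y'}=0$ for $y'\in E$, and so $A_\zeta\neq0$. With $y=\zeta$ and $y'\in E$, equation \eqref{XX} becomes $A_\zeta(k,k)\ip{\nabla_k^\perp\zeta,y'}=0$. Therefore $E$ is parallel, and it is a constant subspace of $\R^n$.

All the normals of $C$ are orthogonal to $E$. Hence the cone over $C$ is locally the product of $E$ with the cone over a submanifold $C'$ of the sphere of $E^\perp$. The points of $C'$ are the vectors $y=\pm\zeta/|\zeta|$, and its normals are those of $C$. It is full and has positive dimension. By \eqref{Z}, it satisfies \eqref{star} for the compression of $R$ to $\wedge^2E^\perp$. We apply the induction hypothesis to $C'$.

If $C'$ is a quadric, then so is $C$. Otherwise $Z=c\xi+\zeta$ for a constant $c$. Fix a unit vector $e\in E$, and let $P$ be the compression of $J_e-c$ to $E^\perp$. By \eqref{Z} we have $Z=J_e\xi$, that is, $P\xi=\zeta$. Since $C'$ is full, $P$ is invertible. Then $\xi$ is proportional to $P^{-1}y$, so $C'$ is a hypersurface and $\ip{P^{-1}y,y}=0$ on it. Again $C'$ and $C$ are quadrics. \qed

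\section{Proof of Theorem \ref{th:orb}}\label{s:orb}

Open subsets of a leaf are leaves. It is therefore enough to find one non-empty open subset of $O$ with the stated structure, and we shrink $O$ freely.

If $\pi|_O$ has rank $n-1$ on an open set, its image is a hypersurface along which the normal $\nu$ is parallel. This is case (a). We assume from now on that $\pi|_O$ is a submersion with connected fibers $C_x$. They have positive dimension. Otherwise $\D=\ker\alpha$ on $O$, and since $d\alpha$ vanishes on $\D$, we would have $\Lie(\D)=\D\neq TO$.

\subsection{Reduction to Full Fibers}

We may assume that the span of $\nu$ and of all its derivatives along the fiber has constant dimension on $O$. This span is then constant along each fiber. It defines a smooth subbundle $E\subset TM$ such that $C_x$ is full in $E_x$.

Suppose that $E\neq TM$, and let $\eta$ be a section of $E^\perp$. Differentiating $\ip{\eta,\nu}=0$ along $\D$ gives $\ip{\nabla_X\eta,\nu}=0$ for $X\perp\nu$. So every $\nu\in C_x$ is an eigenvector of the transpose of $\nabla\eta$. As $C_x$ is connected and spans $E_x$, there is a single eigenvalue $\lambda(\eta)$, and
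\[
\ip{\nabla_X\eta,w}=\lambda(\eta)\ip{X,w}\qquad(w\in E,\ X\in TM).
\]
Thus $E^\perp$ is totally geodesic, and $E$ is integrable and totally umbilic. Locally, $M=M_1\times_fM_2$ with $E=TM_2$. If $C_x$ is open in the sphere of $E_x$, we are in case (b).

Otherwise $\dim M_2\geq3$. Parallel transport along $M_1$ does not change the direction of a vector tangent to $M_2$. Hence $O$ is locally $M_1\times O_2$, where $O_2$ is a set of directions on $M_2$. By umbilicity, $O_2$ is invariant for the hyperplane distribution of each metric $f(x_1,\cdot)^2g_2$.

Let two of these metrics differ by the factor $e^{2\varphi}$. For $X\perp\nu$, their covariant derivatives $\nabla_X\nu$ differ by $d\varphi(X)\nu+d\varphi(\nu)X$. So $d\varphi(\nu)X$ is tangent to the fiber of $O_2$ for all $X\perp\nu$. The fiber is not open, so $d\varphi(\nu)=0$. It is full, so $d\varphi=0$. The product is therefore warped.

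In this situation $\D$ is the sum of $TM_1$ and the hyperplane distribution of $M_2$, so $O_2$ is a non-open leaf with full fibers. It remains to prove that (A) or (B) holds when $E=TM$.

We may also assume that the span of $\nu\otimes\nu$ and of its derivatives along the fiber has constant dimension. Then either all the fibers are quadrics, or no open subset of a fiber is a quadric.

\subsection{Case where the Fibers are Quadrics}

By fullness, the quadratic form $L$ which vanishes on $C_x$ has rank at least $3$. It is irreducible, and it divides every polynomial which vanishes on the cone over $C_x$. We can choose it smoothly in $x$.

Fix an orthonormal basis $e_i$ at $x$, with coordinates $v_i$, and put $q_i(v)=(\nabla_{e_i}L)(v,v)$. Invariance of $O$ means that $(\nabla_XL)(\nu,\nu)=0$ for $\nu\in C_x$ and $X\perp\nu$. Hence $v_jq_i-v_iq_j=\ell_{ij}L$ for linear forms $\ell_{ij}$. The cyclic sums of $v_k\ell_{ij}$ vanish. By exactness of the Koszul complex, $\ell_{ij}=v_j\psi_i-v_i\psi_j$ with constants $\psi_i$. Then $q_i-\psi_iL=2v_i\lambda(v)$ for a linear form $\lambda$. In other words,
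\[
(\nabla_XL)(v,v)=2\ip{X,v}\lambda(v)+\psi(X)L(v,v).
\]
The forms $\lambda$ and $\psi$ are unique, hence smooth.

Let $v$ be an eigenvector of $L$ and let $X,Y\perp v$. The Ricci identity gives
\[
d\psi(X,Y)L(v,v)=-2L\big(R(X\wedge Y)v,v\big)=0 .
\]
Since $L$ has rank at least $3$, any two vectors of an eigenbasis are orthogonal to a third one with non-zero eigenvalue. So $d\psi=0$. After multiplication by a positive function, $L$ satisfies \eqref{sin}. This is case (A).

\subsection{Case where the Fibers are not Quadrics}

Proposition \ref{pr:alg} applies to every open subset of every fiber. By continuity, $J_\nu\eta=c\eta$ for all $\nu\in O$ and $\eta\in N_\nu$. Here $c$ is an eigenvalue of $R$ at $x$, so it is constant on $C_x$ and defines a smooth function of $x$. By \eqref{star},
\[
R_c(\nu\wedge\eta)=0\qquad(\nu\in O,\ \eta\in N_\nu).
\]

Fix $x$. Let $\kk$ be the Lie algebra generated by $\im R_c$ at $x$, and let $K$ be the corresponding connected group. The elements of $\kk$ are tangent to $C_x$. In particular $K$ is not transitive on $S_xM$. By the Bianchi identity \cite{Si}, there are orthogonal decompositions
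\[
T_xM=F_0\oplus F_1\oplus\dots\oplus F_s,\qquad\kk=\kk_1\oplus\dots\oplus\kk_s,
\]
where $0\ne\kk_i\subset\wedge^2F_i$ acts irreducibly on $F_i$. Call $\nu\in C_x$ \emph{generic} if its components $\nu_1,\dots,\nu_s$ are non-zero and it lies in no $F_i\neq T_xM$. By fullness, generic vectors form an open dense subset of $C_x$.

\begin{lemma}\label{le:simple}
If $\kk$ contains a non-zero decomposable bivector, then its plane $P$ lies in some $F_i$, and $K$ is transitive on the sphere of $F_i$. Consequently, for generic $\nu$,
\begin{equation}\label{nonchar}
\kk\cap(\nu\wedge T_xM)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Under the adjoint action of the rotations of $P$, we have $\kk=\kk'\oplus\kk''$, where $\kk'$ preserves $P$ and $\kk''\subset P\wedge P^\perp$. These rotations normalize $\kk''$ and fix $P^\perp$. So the space $G=\kk''e$ does not depend on the unit vector $e\in P$. It follows that $F=P\oplus G$ is $\kk$-invariant and that $\kk e=F\cap e^\perp$. Thus $K$ is transitive on the sphere of $F$, and $F$ is one of the $F_i$. Since $F\neq T_xM$, we obtain \eqref{nonchar}.
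\end{proof}

\begin{lemma}
The function $c$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\gamma=\nabla c(x)\neq0$. Consider pairs $(\nu,\xi)$, where $\nu\in C_x$ is generic and $\xi$ is a unit normal. If $\gamma\in\spn(\nu,\xi)$ on an open set of pairs, then an open subset of $C_x$ is a hypersurface on which $\ip{\gamma,\nu}$ is constant, hence a quadric. So we may assume that $\gamma,\nu,\xi$ are independent. By \eqref{dc}, and since $\nu\wedge\xi\perp\kk$, the algebra $\kk$ contains an element
\[
\omega=a\wedge\xi+\nu\wedge q,\qquad a,q\in\{\nu,\xi\}^\perp,\quad a\neq0 .
\]

Assume first that $K$ is reducible. If $\omega$ has rank $2$, then $\omega=a\wedge(\xi-\tau\nu)$ for some $\tau$. By Lemma \ref{le:simple}, $\xi-\tau\nu$ lies in some $F_i$ with transitive action. Since $\xi\perp\kk_i\nu$, the component $\xi_i$ is parallel to $\nu_i$, and so $\xi\in\spn(\nu,\nu_i)$.

If $\omega$ has rank $4$, its image contains $\nu$ and $\xi$, so it does not lie in a single $\kk_i$. It is then a sum of decomposable elements of two summands $\kk_i,\kk_j$. Thus $\nu,\xi\in F_i\oplus F_j$, and Lemma \ref{le:simple} again gives $\xi\in\spn(\nu_i,\nu_j)=\spn(\nu,\nu_i)$.

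On some open set of pairs the index $i$ is the same. There $C_x$ is a hypersurface on which $|\nu_i|^2$ is constant, that is, a quadric. This is excluded.

Assume now that $K$ is irreducible, and fix $(\nu,\xi)$. Apply \eqref{dc} at $(k\nu,k\xi)$, for $k\in K$ near the identity. It shows that the linear space $\{a\mid a\wedge\xi\in\kk+\nu\wedge T_xM\}$ contains all the vectors $k^{-1}\gamma$, so this space is $T_xM$. By \eqref{nonchar}, there is a linear map $q$ of $\{\nu,\xi\}^\perp$ such that $\omega_a=a\wedge\xi+\nu\wedge q(a)\in\kk$ for all $a$. Moreover,
\[
0=\ip{[\omega_a,\omega_b]\nu,\xi}=\ip{q(b),a}-\ip{q(a),b}.
\]
So $q$ has a real eigenvector $a$, and $\omega_a$ is decomposable. By Lemma \ref{le:simple}, $K$ is transitive on $S_xM$, a contradiction.
\end{proof}

We may assume that $R_c$ has constant rank and that the infinitesimal holonomy algebra of $\nabla^c$ has constant dimension. The latter then equals the local holonomy algebra \cite[II.10]{KN}. So, over a small open set, the holonomy orbits are leaves of the horizontal distribution $\mathcal H$ of $\nabla^c$.

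Let $\nu\in O$ be generic. Near $(\nu,0)$, consider the distribution $\tilde\D=\mathcal H\cap\ker d\sigma$ on $TM\oplus\R$. At $(v,\sigma)$ it consists of the lifts of the vectors $X\perp v$, and on $SM\times\{0\}$ it equals $\D$. Let $\mathcal L$ be the module of vector fields generated by the sections of $\tilde\D$ and their brackets. It contains the vertical fields $(R_c(\omega)v,0)$ for $\omega\in\wedge^2v^\perp$.

We claim that $R_c(\wedge^2\nu^\perp)=\im R_c$. Indeed, if $\omega\in\im R_c$ is orthogonal to the left side, then $R_c\omega\in\nu\wedge T_xM$. By \eqref{nonchar}, $R_c\omega=0$, and so $\omega=0$. The equality persists nearby. Hence $\mathcal L$ contains all the curvature fields of $\mathcal H$.

Choose a section $Y$ of $\mathcal H$ with $Y\sigma=1$. For a section $\tilde X$ of $\tilde\D$, the bracket $[Y,\tilde X]$ annihilates $\sigma$. It is therefore the sum of a section of $\tilde\D$ and a curvature field. By the Jacobi identity $[Y,\mathcal L]\subset\mathcal L$, and consequently
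\[
\Lie(\mathcal H)|_{(\nu,0)}=\mathcal L|_{(\nu,0)}\oplus\R Y=T_\nu O\oplus\R Y .
\]
The holonomy orbit of $(\nu,0)$ thus meets $\{\sigma=0\}$ transversally, in a submanifold of the same dimension as $O$. It contains $O$ near $\nu$, because $\D\subset\mathcal H$. This is case (B), and Theorem \ref{th:orb} is proved. \qed

\section{Consequences for Controllability}\label{s:con}

\subsection{Holonomy of the Rolling Connections}

We use the Berger--Simons theorem \cite{Be,Si} in the following form: if the restricted holonomy group of a Riemannian manifold is irreducible and not transitive on the unit sphere, then the manifold is locally symmetric of rank at least two. The next lemma is standard. Related global statements can be found in \cite{CK}.

\begin{lemma}\label{le:hol}
Let $M$ be simply connected. If the holonomy orbit of some $(\nu,0)$ for $\nabla^c$ is not open in $\{|v|^2+c\sigma^2=1\}$, then (E3) or (E4) holds on an open subset of $M$.
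\end{lemma}

\begin{proof}
Let $L(v,v)+2\sigma\ell(v)+w\sigma^2$ be a parallel quadratic form. The terms of degree $0$ in $\sigma$ in its derivative give \eqref{sin} with $\lambda=-\ell$. If $L=\varphi g$, then $\ell=0$ and $\varphi$ is constant, and the terms of degree $1$ give $w=c\varphi$. So, to obtain (E3), it is enough to find a parallel quadratic form which is not proportional to $|v|^2+c\sigma^2$.

If $c>0$, the holonomy of $\nabla^c$ is that of the cone $dr^2+cr^2g$. The curvature of a cone vanishes in the radial direction, so the cone is not an irreducible locally symmetric space. By Berger--Simons there is a proper invariant subspace, and the projection onto it gives the required form.

If $c<0$, there is again a proper invariant subspace, since $\SO_0(n,1)$ has no proper connected subgroup acting irreducibly \cite{DO}. If the subspace is non-degenerate, we use the projection. Otherwise there is a parallel null line bundle. The curvature has no $\sigma$-component, whereas a non-zero null vector has one. So this line bundle is flat. We use the square of the linear form dual to a parallel section.

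If $c=0$, the holonomy acts by $(v,\sigma)\mapsto(Av,\sigma+\ip{b,v})$, with $A$ in the Riemannian holonomy group. If that group is not transitive, we have (E4) or a parallel tensor $L$ not proportional to $g$. Suppose that it is transitive. The elements of the holonomy algebra with zero linear part form an invariant subspace of $\R^n$, which must be zero because the orbit is not open. Then $b$ is a one-cocycle of a compact Lie algebra in a non-trivial irreducible module, hence a coboundary. So some linear form $\sigma+\ip{b_0,v}$ is invariant, and we use its square.
\end{proof}

\subsection{Proof of Theorem \ref{th:con}}

Proposition \ref{pr:gen} gives (ii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is clear. Since $p$ maps rolling curves to curves tangent to $\D$, we have (iii)$\Rightarrow$(ii).

If (ii) fails, then by connectedness $\D$ has a non-open orbit, and hence a non-open leaf. Apply Theorem \ref{th:orb}. Case (a) gives (E1). Case (b), and case (c) with $\dim M_1\geq1$, give (E2). If $M_1$ is a point, then (A) gives (E3), and (B) gives (E3) or (E4) by Lemma \ref{le:hol}. This proves (i)$\Rightarrow$(ii). Analyticity has not been used so far.

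Conversely, each of (E1)--(E4) provides an invariant submanifold of positive codimension. These are, respectively, a unit normal field of the hypersurface, the unit vectors tangent to $M_2$, a regular level set of $L(\nu,\nu)$, and a local holonomy orbit of $\nabla$. At the points of such a submanifold, $\Lie(\D)\neq T(SM)$. If $g$ is analytic, the orbits through these points are not open. Hence (ii)$\Rightarrow$(i). \qed

\subsection{Proof of Corollary \ref{cor}}

Necessity follows from Theorem \ref{th:con}. For sufficiency we adapt the topological argument of Brin and Gromov \cite{BG}.

The group $G$ of orientation-preserving isometries of $M_0$ makes $p:Q\to SM$ a principal bundle, and it preserves $\DR$. Since $SM$ is one orbit of $\D$, an orbit $\mathcal O$ of $\DR$ is a reduction of this bundle to a Lie subgroup $K\subset G$, the horizontal holonomy group \cite{CGJK}.

Over a sphere $S_xM$, the bundle $Q$ is the extension to $G$ of the frame bundle of that sphere. The sphere is simply connected and $G/\SO(n-1)$ is contractible. So this frame bundle reduces to a maximal compact subgroup of the identity component $K^0$, which we may take inside $\SO(n-1)$. By Leonard's theorem \cite{Le}, the structure group of a sphere of even dimension different from $6$ admits no proper reduction. Hence $K^0\supset\SO(n-1)$.

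The subalgebra $\mathfrak{so}(n-1)$ is maximal in the Lie algebra of $G$, and $\SO(n-1)$ is its own normalizer in $G$. So $K=G$ or $K=\SO(n-1)$. In the second case $\mathcal O$ would be compact. This is impossible, because $\mathcal O$ projects onto the non-compact manifold $M_0$. Thus $\mathcal O=Q$. \qed

\end{document}
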